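\documentclass[10pt, reqno]{amsart}
\usepackage[a4paper, margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\Z}{\mathbb{Z}} \nc{\Q}{\mathbb{Q}} \nc{\bbP}{\mathbb{P}} \nc{\Gm}{\mathbb{G}_m}
\nc{\calA}{\mathcal{A}} \nc{\calE}{\mathcal{E}} \nc{\calF}{\mathcal{F}}
\nc{\calG}{\mathcal{G}} \nc{\calH}{\mathcal{H}} \nc{\calM}{\mathcal{M}}
\nc{\calN}{\mathcal{N}} \nc{\calT}{\mathcal{T}} \nc{\calY}{\mathcal{Y}}
\nc{\calZ}{\mathcal{Z}}
\nc{\Gr}{\mathrm{Gr}} \nc{\Fl}{{\calF\!\ell}} \nc{\Res}{\on{Res}}
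\nc{\Spa}{\on{Spa}} \nc{\Spd}{\on{Spd}} \nc{\Gal}{\on{Gal}} \nc{\kt}{\on{kt}}
\nc{\ad}{\mathrm{ad}} \nc{\spc}{\mathrm{sc}} \nc{\sch}{\mathrm{sch}} \nc{\can}{\mathrm{can}}
\nc{\Ainf}{A_{\mathrm{inf}}} \nc{\dia}{\diamondsuit}
\nc{\al}{\alpha} \nc{\la}{\lambda}
\nc{\pot}[1]{[\![#1]\!]} \nc{\rpot}[1]{(\!(#1)\!)}

\begin{document}

\title{A short proof of the Scholze--Weinstein conjecture on local models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Ansch\"utz--Gleason--Louren\c{c}o--Richarz on the representability of minuscule v-sheaf local models and on the geometry of their special fibers. We map a parahoric group scheme to the Weil restriction of a split reductive group. For the latter, a computation with root groups shows that minuscule convolution depends only on a truncated ring shared by the $p$-adic and the power series Grassmannians. The special fiber is then identified with that of an equicharacteristic local model by comparing Hilbert polynomials.
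\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Integral models of Shimura varieties with parahoric level at $p$ are usually singular. Local models are projective schemes of group-theoretic origin which are meant to have the same singularities. Rapoport--Zink \cite{RZ96} defined them for PEL moduli problems. Pappas--Zhu \cite{PZ13} constructed them as orbit closures in power series affine Grassmannians, and their construction was extended to wildly ramified groups in \cite{Lev16, FHLR25}. It requires a lift of the parahoric group scheme to a two-dimensional base. Scholze--Weinstein \cite{SW20} gave a definition free of choices, as a v-sheaf, and conjectured that this v-sheaf comes from a scheme.

After cases of abelian type had been treated in \cite{SW20, HPR20, Lou20}, Ansch\"utz--Gleason--Louren\c{c}o--Richarz \cite{AGLR22} proved the conjecture, up to reducedness of the special fiber for two families of groups at $p=2,3$. The purpose of this paper is to give a much shorter proof of their theorem.

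\subsection{Main result}
Let $F/\Q_p$ be a complete discretely valued field with ring of integers $O$ and perfect residue field $k$. Let $G$ be a connected reductive $F$-group with parahoric $O$-model $\calG$. Let $\mu$ be a conjugacy class of minuscule cocharacters, defined over a finite extension $E/F$, for instance its reflex field. The Schubert variety $\Gr_{G,\mu}$ in the $B_{\mathrm{dR}}^+$-affine Grassmannian is the v-sheaf attached to the flag variety $\calF_{G,\mu}$. The v-sheaf local model $\calM_{\calG,\mu}$ is its closure in the Beilinson--Drinfeld Grassmannian $\Gr_{\calG,O_E}$. According to \cite[Conjecture~21.4.1]{SW20}, it should be represented by a flat projective scheme with reduced special fiber. We prove the following result, which is \cite[Theorem~1.2]{AGLR22}.

\begin{theorem}[Ansch\"utz--Gleason--Louren\c{c}o--Richarz]\label{main}
In the above situation:
\begin{enumerate}
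\item Representability: Up to unique isomorphism, exactly one flat, projective, weakly normal $O_E$-model $\calM^\sch_{\calG,\mu}$ of $\calF_{G,\mu}$ admits a closed immersion
\begin{equation}
\calM^{\sch,\dia}_{\calG,\mu}\hookrightarrow \Gr_{\calG,O_E}
\end{equation}
extending $\calF_{G,\mu}^\dia\cong\Gr_{G,\mu}$. Its image is $\calM_{\calG,\mu}$, and the isomorphism onto the image is $\calG_{O_E}^\dia$-equivariant for a unique action of $\calG_{O_E}$ on $\calM^\sch_{\calG,\mu}$.
\item Geometry: Suppose that $G_{\ad,\breve F}$ has no odd unitary factor if $p=2$, and no triality factor if $p=3$. Then the special fiber of $\calM^\sch_{\calG,\mu}$ is the canonical deperfection $\calA^\can_{\calG,\mu}$ of the $\mu$-admissible locus. It is reduced, Cohen--Macaulay, weakly normal and Frobenius split.
\end{enumerate}
\end{theorem}

The proof in \cite{AGLR22}, which to our knowledge is the only one for general groups, reconstructs $\calM_{\calG,\mu}$ from its two fibers and its specialization map by the theory of kimberlites. The special fiber is computed with nearby cycles, hyperbolic localization and the geometric Satake equivalence. It is compared with a schematic candidate through Demazure resolutions and Picard groups, and the candidate comes from a group lift over $O\pot{t}$.

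We use none of these tools, and no result of \cite{AGLR22}. Part (1) needs only Bruhat--Tits theory, basic properties of v-sheaves and affine Grassmannians, and the ind-properness of $\Gr_\calG$. Part (2) needs one further substantial input, namely the theorem on local models over $k\rpot{t}$ recalled as Theorem~\ref{equichar}. We do not reprove it. The proof in \cite{AGLR22} depends on it as well, and in addition on its mixed characteristic counterpart in \cite{FHLR25}, which we do not need.

The groups excluded in part (2) have since been treated in \cite{GL24, CL25, HSY26}, and moduli descriptions of $\calM_{\calG,\mu}$ are given in \cite{LRVW26}. These works build on \cite{AGLR22}. We do not revisit them, nor the test function conjecture proved in \cite{AGLR22}.

\subsection{Strategy of proof}
The proof has three steps.

\subsubsection{Reduction to Weil restrictions}
A rational point of the building becomes hyperspecial over a sufficiently ramified extension $K/F$. Hence $\calG$ maps to $\calH=\Res_{O_K/O}H$ with $H$ split reductive, and this embeds $\calM_{\calG,\mu}$ in a local model for $\calH$. The observation on buildings is well known, see \cite{Lar95}, and Kisin--Pappas--Zhou \cite[Sections~2 and~3]{KPZ24} apply its tame version to local models. Weil restrictions of split groups also occur in \cite{AGLR22}, but at Iwahori level. Allowing wild extensions lets us dispense with level structure.

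\subsubsection{Convolution}
Write $O_K=O[u]/Q$. The power series Grassmannian for $\calH$ is built from the $Q$-adic completion of $R[u]$, and the $p$-adic one from $B_{\mathrm{dR}}^+(R)\otimes_OO_K$. Both rings surject onto $R[u]/Q$, with kernel generated by a product $\xi_1\cdots\xi_n$. In both settings, the points of the local model have the form
\begin{equation}
h_1\,\mu_1(\xi_1)\,h_2\,\mu_2(\xi_2)\cdots h_n\,\mu_n(\xi_n),\qquad h_i\in H(R[u]/Q).
\end{equation}
We show that two tuples define the same point in one setting if and only if they do in the other (Lemma~\ref{key}). So the two local models are the same quotient of one v-sheaf.

The parametrization is that of the splitting models of Pappas--Rapoport \cite{PR05}, also used in \cite{Lev16, AGLR22}. The comparison is in the spirit of Kazhdan's close fields \cite{Kaz86}. For related comparisons of Schubert varieties, see \cite[Section~3.3]{AGLR22}, as well as \cite{BI26} and the work of Bando discussed there. What matters here is that for minuscule convolution the precision $R[u]/Q$ is sufficient.

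\subsubsection{Special fibers}
The special fiber of our model lies in the usual affine Grassmannian of $H$ over $k$. We write down a parahoric $\calG'$ in equal characteristic with $\calG'_k=\calG_k$ as subgroups of $\calH_k$. This is an explicit variant of the congruences in \cite{Del84, Gan19}. The special fiber for $\calG'$ is then contained in the one for $\calG$, and they agree because their Hilbert polynomials do. This last argument goes back to \cite{PR08, PZ13}.

\section{v-sheaves attached to projective schemes}

In this section, we fix our conventions and prove a density lemma. Throughout, $\pi$ is a uniformizer of $F$, $C\supset E$ is a completed algebraic closure of $F$ with residue field $\bar k$, and $\breve F\subset C$ is the completed maximal unramified extension, with ring of integers $\breve O$ and absolute Galois group $I$.

\subsection{Recollections}
We view v-sheaves over $\Spd O_E$ as sheaves on affinoid perfectoid spaces $\Spa(R,R^+)$ over $O_E$, so that $R$ is the untilt. All v-sheaves are small. A \emph{geometric point} is a point with values in $(\kappa,\kappa^+)$, where $\kappa$ is an algebraically closed perfectoid field of characteristic $0$ or $p$. We use the following facts from \cite[Lemmas~12.5 and~12.11, Section~18]{Sch17}.
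\begin{enumerate}
\item[(V1)] A quasi-compact map which is surjective on geometric points is surjective. A qcqs map which is bijective on geometric points is an isomorphism. Hence closed sub-v-sheaves, and maps to separated v-sheaves, are determined on geometric points.
\item[(V2)] The image of a map from a proper to a separated v-sheaf is a closed sub-v-sheaf. Such a map is a closed immersion if it is injective on geometric points.
\end{enumerate}
A projective $O_E$-scheme $X$ defines a proper v-sheaf $X^\dia$ with geometric points $X(\kappa)=X(\kappa^+)$. The map $\Spd O_C\to\Spd O_E$ is the limit of the maps $\Spd O_{E'}\to \Spd O_E$ for finite $E'/E$, and it is proper and surjective.

A reduced excellent scheme is \emph{weakly normal} if every finite birational universal homeomorphism onto it from a reduced scheme is an isomorphism. This property ascends along regular morphisms \cite[Proposition~III.3]{Man80}. By (V1), weak normalization does not change $X^\dia$.

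\subsection{Closures}
The \emph{v-closure} of a sub-v-sheaf is the smallest closed sub-v-sheaf containing it. The next lemma is also proved in \cite[Section~2.2]{AGLR22}, by a different method.

\begin{lemma}\label{density}
Let $X$ be an integral, flat, projective $O_E$-scheme. Then the v-closure $Y$ of $X_E^\dia$ in $X^\dia$ is $X^\dia$.
\end{lemma}

\begin{proof}
First let $X=\bbP^d_{O_E}$. Since $Y$ is closed, it suffices to show that it contains each geometric point $y$ of characteristic $p$ with $\kappa^+=O_\kappa$. Let $\omega\in\kappa$ be a pseudo-uniformizer and let $\calY\subset\Spa W_{O_E}(O_\kappa)$ be the locus $[\omega]\neq0$, see \cite[Section~11.2]{SW20}. This is a connected analytic adic space whose locus $p=0$ is the single point $\Spa(\kappa,O_\kappa)$. Lifting the homogeneous coordinates of $y$ gives a map $\calY^\dia\to X^\dia$ extending $y$. The preimage of $|Y|$ in $|\calY^\dia|=|\calY|$ is closed and contains the locus $p\neq 0$. By connectedness it is everything.

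In general, let $d=\dim X_E$. Choose $d+1$ sections of a sufficiently ample line bundle with no common zero on the special fiber. They define a finite surjection $X\to\bbP^d_{O_E}$. It suffices to treat a finite cover of $X$, so we may assume that $X$ is the normalization of $\bbP^d_{O_E}$ in a Galois extension of its function field, with group $\Delta$. By (V2) and the first case, $Y$ surjects onto $(\bbP^d_{O_E})^\dia$. Moreover, $Y$ is stable under $\Delta$, which acts transitively on the fibers of $X(\kappa)\to\bbP^d(\kappa)$. Hence $Y=X^\dia$.
\end{proof}

\section{Beilinson--Drinfeld Grassmannians and local models}

In this section, we recall the local models, prove the uniqueness in Theorem~\ref{main}, and study a change of group.

\subsection{Local models}
Let $B^+(R)$ be the de Rham period ring formed with $O$-Witt vectors. It is complete with respect to a nonzerodivisor $\xi$ with $B^+(R)/\xi=R$. Put $B(R)=B^+(R)[1/\xi]$. For a geometric point, $B^+(\kappa)$ is a discrete valuation ring, equal to $W_O(\kappa)$ in characteristic $p$.

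The v-sheaf $\Gr_\calG$ is the \'etale quotient of $R\mapsto\calG(B(R))$ by $L^+\calG\colon R\mapsto\calG(B^+(R))$. It is an increasing union of closed sub-v-sheaves which are proper over $\Spd O$, see \cite[Proposition~20.3.2, Theorem~21.2.1]{SW20} and \cite{Ans22}. Its special fiber is attached to the Witt vector affine flag variety $\Fl_\calG$, an increasing union of perfections of projective schemes \cite{Zhu17, BS17}.

Let $x$ be the barycenter of the facet defining $\calG$ in the reduced building of $G(\breve F)$. For $\kappa\supset\bar k$ algebraically closed, we have
\begin{equation}\label{parahoric}
\calG(W_O(\kappa))=\{g\in G(W_O(\kappa)[1/\pi]) : gx=x,\ \kt(g)=0\},
\end{equation}
where $\kt$ is the Kottwitz homomorphism to $\pi_1(G)_I$, see \cite{HR08}. Let $T\subset G_{\breve F}$ be the centralizer of a maximal split torus whose apartment contains $x$, and let $\calT\subset\calG_{\breve O}$ be its connected N\'eron model. A cocharacter $\la\in X_*(T)$ defines a point $t_\la\in\Fl_\calG(\bar k)$ through the Kottwitz isomorphism $X_*(T)_I\cong T(\breve F)/\calT(\breve O)$. The \emph{admissible locus} $\calA_{\calG,\mu}$ is the union of the closures of the $L^+\calG$-orbits of the $t_\la$ for $\la$ in the class $\mu$.

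For a cocharacter $\la$, let $P_\la$ be the parabolic subgroup whose roots $\al$ satisfy $\langle\al,\la\rangle\leq0$. Then $\calF_{G,\mu}$ is the $E$-form of $G_C/P_\mu$. The isomorphism $\calF_{G,\mu}^\dia\cong\Gr_{G,\mu}$ of \cite[Proposition~19.4.2]{SW20} sends $gP_\mu$ to the class of $\tilde g\mu(\xi)$, for any lift $\tilde g\in G(B^+(\kappa))$ of $g\in G(\kappa)$. The \emph{local model} $\calM_{\calG,\mu}$ is the v-closure of $\Gr_{G,\mu}$ in $\Gr_{\calG,O_E}$. It is proper, with generic fiber $\Gr_{G,\mu}$.

\begin{definition}
A \emph{schematic model} of $\calM_{\calG,\mu}$ is a flat projective $O_E$-scheme $X$ with generic fiber $\calF_{G,\mu}$ such that $\calF_{G,\mu}^\dia\cong\Gr_{G,\mu}$ extends to a closed immersion $X^\dia\hookrightarrow\Gr_{\calG,O_E}$.
\end{definition}

By Lemma~\ref{density}, the extension is unique and has image $\calM_{\calG,\mu}$. For weakly normal $X$, it would be equivalent to prescribe only $X_E^\dia$, by \cite[Proposition~10.2.3]{SW20} and GAGA. Uniqueness follows from the graph argument used in \cite[Section~2.2]{AGLR22}.

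\begin{lemma}\label{unique}
If $\calM_{\calG,\mu}$ has a schematic model, then it has a weakly normal one, which is unique up to unique isomorphism.
\end{lemma}

\begin{proof}
For existence, take the weak normalization. Let $X_1,X_2$ be weakly normal schematic models, and let $X\subset X_1\times_{O_E}X_2$ be the closure of the diagonal of the generic fiber. The two maps $X^\dia\to\Gr_{\calG,O_E}$ agree by Lemma~\ref{density}. Since both $X_i^\dia$ inject into $\Gr_{\calG,O_E}$, both projections $X\to X_i$ are injective on geometric points. They are proper and birational, hence finite universal homeomorphisms, hence isomorphisms. An isomorphism of flat models is determined by its generic fiber.
\end{proof}

\subsection{A factorization of $\xi$}\label{sec:xi}
Let $K/F$ be an extension of degree $n$ and ramification index $e$, with uniformizer $\pi_K$ and residue field $k_K=k(\zeta)$. We take $\zeta=0$ if $k_K=k$. The element $\varpi=[\zeta]+\pi_K$ generates $O_K$ over $O$. Thus $O_K=O[u]/Q$ with $u=\varpi$, where $Q=\prod_{i=1}^n(u-\varpi_i)$ for distinct $\varpi_i\in O_C$.

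Put $\Ainf=W_O(O_C^\flat)$ and $\xi=\pi-[\pi^\flat]$, where $\flat$ denotes a chosen compatible system of $p$-power roots. As in \cite[Section~7.1]{AGLR22}, we consider the elements
\begin{equation}\label{xi}
\xi_i=u-[\varpi_i^\flat]\ \in\ \Ainf[u]/Q=\Ainf\otimes_OO_K.
\end{equation}
They reduce to $u-\varpi_i$ modulo $\xi$.

\begin{lemma}\label{factor}
\begin{enumerate}
\item At a geometric point of $\Spd O_C$ of characteristic $p$, the ring $B^+(\kappa)\otimes_OO_K$ is a product of discrete valuation rings with uniformizer $\pi_K$, indexed by the $k$-embeddings $\tau\colon k_K\to\kappa$. In the factor $\tau$, the element $\xi_i$ equals $\pi_K$ for the $e$ indices $i$ such that $\varpi_i$ maps to $\tau(\zeta)$. It is a unit for the other indices.
\item The product $\xi_1\cdots\xi_n$ is a unit multiple of $\xi$ in $\Ainf\otimes_OO_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\xi_i$ in the factor $\tau$ is $\pi_K+[\tau(\zeta)]-[\bar\varpi_i]$, and $Q$ reduces to $\prod_\tau(u-\tau(\zeta))^e$. This gives (1). Modulo $\xi$, the product of the $\xi_i$ is $Q(u)=0$, so it equals $\varepsilon\xi$ for some $\varepsilon$. By (1), $\varepsilon$ becomes a unit after base change along the local homomorphism $\Ainf\to W_O(\kappa)$. So its norm to $\Ainf$ is a unit, which gives (2).
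\end{proof}

\subsection{Change of group}
The results of this subsection are variants of \cite[Propositions~21.4.3 and~21.5.1]{SW20}. Let $\mu^\natural\in\pi_1(G)_I$ be the class of $\mu$. It is fixed by the Galois group of the residue field of $E$.

\begin{lemma}\label{kottwitz}
Every geometric point of $\calM_{\calG,\mu}$ of characteristic $p$ has Kottwitz invariant $\mu^\natural$.
\end{lemma}

\begin{proof}
Represent $\mu$ in $X_*(T)$. Apply Section~\ref{sec:xi} to a finite Galois extension $K\subset C$ of $\breve F$ which splits $T$, numbering the roots of $Q$ so that $\varpi_1=\varpi$. The map $y\mapsto N_{K/\breve F}(\mu(y))$ extends to a homomorphism $\Res_{O_K/\breve O}\Gm\to\calT$. By Lemma~\ref{factor}, we can evaluate it on $\xi_1$ to obtain $s\in\calG(\Ainf[1/\xi])$. At geometric points of characteristic $0$ we have $s\in\mu(\xi)T(B^+(\kappa))$. In characteristic $p$ we have $s=N_{K/\breve F}(\mu(\pi_K))$, so $\kt(s)=\mu^\natural$.

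Let $\calG_\spc$ be the parahoric model of $G_\spc$ attached to $x$. As $G_\spc$ acts transitively on $\calF_{G,\mu}$, each geometric point of $\Gr_{G,\mu}$ is the class of $gs=s\cdot(s^{-1}gs)$ for some $g\in G_\spc(B^+(\kappa))$. The elements $s^{-1}gs\in G_\spc(B(\kappa))$ have uniformly bounded poles. So their classes lie in a closed sub-v-sheaf $Y\subset\Gr_{\calG_\spc,O_C}$ which is proper over $\Spd O_C$, and hence over $\Spd O_E$. By (V2), the image of $s\cdot Y$ in $\Gr_{\calG,O_E}$ is closed. It contains $\Gr_{G,\mu}$, and therefore $\calM_{\calG,\mu}$. Its points of characteristic $p$ have invariant $\mu^\natural$, because $\kt$ vanishes on $G_\spc$.
\end{proof}

\begin{proposition}\label{change}
Let $f\colon\calG\to\calG_1$ be a homomorphism of parahoric group schemes such that $f_F$ has central kernel and $f\mu$ is minuscule. Assume that, for all algebraically closed $\kappa\supset\bar k$,
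\begin{equation}\label{star}
g\in G(W_O(\kappa)[1/\pi])\ \text{ and }\ f(g)\in\calG_1(W_O(\kappa))\quad\Longrightarrow\quad gx=x.
\end{equation}
Then $f$ identifies $\calM_{\calG,\mu}$ with the v-closure of $\calF_{G,\mu}^\dia\subset\calF_{G_1,f\mu}^\dia$ in $\calM_{\calG_1,f\mu}$. In particular, $\calM_{\calG,\mu}\cong\calM_{\calG_\ad,\mu_\ad}$.
\end{proposition}

\begin{proof}
By (V2), it suffices to check that $\calM_{\calG,\mu}\to\Gr_{\calG_1,O_E}$ is injective on geometric points. In characteristic $0$, this holds because $f^{-1}(P_{f\mu})=P_\mu$. In characteristic $p$, \eqref{parahoric} and \eqref{star} show that $\Fl_\calG(\kappa)\to\Fl_{\calG_1}(\kappa)$ is injective on each fiber of $\kt$. We conclude by Lemma~\ref{kottwitz}.
\end{proof}

\section{Weil restrictions of split groups}\label{sec:split}

In this section, we prove representability for $\Res_{O_K/O}H$, where $H$ is a split reductive group over $\Z$. Fix a split maximal torus $T_H$, root homomorphisms $x_\al$, and representatives in $H(\Z)$ of the Weyl group $W_H$. For an element $s$ of a ring $A$, put $H(A;s)=\ker(H(A)\to H(A/s))$.

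\subsection{Truncated convolution}
Fix minuscule cocharacters $\mu_1,\dots,\mu_n$ of $T_H$, so that $|\langle\al,\mu_i\rangle|\leq1$ for all roots $\al$. Let $\bar A$ be a ring with elements $\bar\xi_1,\dots,\bar\xi_n$. A \emph{thickening} of $\bar A$ is a ring $A$ with nonzerodivisors $\xi_1,\dots,\xi_n$, complete with respect to their product, together with an isomorphism $A/(\xi_1\cdots\xi_n)\cong\bar A$ taking $\xi_i$ to $\bar\xi_i$. By smoothness, each $h\in H(\bar A)$ has a lift $\tilde h\in H(A)$.

\begin{lemma}\label{welldefined}
For $h=(h_1,\dots,h_n)\in H(\bar A)^n$, the coset
\begin{equation}\label{conv}
m_A(h)=\tilde h_1\mu_1(\xi_1)\cdots\tilde h_n\mu_n(\xi_n)H(A)\ \in\ H\big(A[(\xi_1\cdots\xi_n)^{-1}]\big)/H(A)
\end{equation}
does not depend on the lifts $\tilde h_i$.
\end{lemma}

\begin{proof}
For every $s\in A$, we have
\begin{equation}\label{congruence}
\mu_i(\xi_i)^{-1}H(A;\xi_is)\,\mu_i(\xi_i)\subset H(A;s).
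\end{equation}
Indeed, we may localize at a prime of $A$. If $\xi_i$ becomes a unit, the claim is clear. Otherwise an element of $H(A;\xi_is)$ lies in the big cell, with root coordinates in $\xi_isA$ and torus part congruent to $1$ modulo $\xi_is$. Conjugation divides each root coordinate by $\xi_i$ at most once.

Changing $\tilde h_i$ inserts an element of $H(A;\xi_1\cdots\xi_n)$ in front of $\mu_i(\xi_i)$. By \eqref{congruence} and the normality of congruence subgroups, we can move it to the right end of \eqref{conv}, where it arrives as an element of $H(A)$.
\end{proof}

Now let $A$ be a complete discrete valuation ring with uniformizer $t$, and let $\bar A=A/t^e$. For $\la\in X_*(T_H)$, the stabilizer in $H(A)$ of the coset $\la(t)H(A)$ is
\begin{equation}\label{stabilizer}
\prod_{\langle\al,\la\rangle>0}x_\al\big(t^{\langle\al,\la\rangle}A\big)\cdot P_\la(A).
\end{equation}
To see this, note that an element of the stabilizer reduces into $P_\la$ modulo $t$, as one checks in a faithful representation. It therefore lies in the big cell for $P_\la$, where the claim is immediate.

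We call $\la$ \emph{small} if $|\langle\al,\la\rangle|\leq e$ for all $\al$. In this case \eqref{stabilizer} contains $H(A;t^e)$, so the coset $[g,\la]_A=\tilde g\la(t)H(A)$ is well defined for $g\in H(\bar A)$. The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $(A,t)$ and $(A',t')$ be complete discrete valuation rings with uniformizers. Fix an identification $\bar A=A/t^e=A'/t'^e$ under which $t$ and $t'$ have the same image $\bar t$.
\begin{enumerate}
\item Let $g_1,g_2\in H(\bar A)$ and let $\la_1,\la_2$ be small. Then $[g_1,\la_1]_A=[g_2,\la_2]_A$ if and only if $[g_1,\la_1]_{A'}=[g_2,\la_2]_{A'}$.
\item Suppose that $(A,\xi_i)$ and $(A',\xi_i')$ are thickenings of $(\bar A,\bar\xi_i)$. Suppose that $\xi_i=t$ and $\xi'_i=t'$ for $i$ in a set $J$ of $e$ indices, and that the other $\xi_i,\xi_i'$ are units. Then for each $h\in H(\bar A)^n$ there are $g\in H(\bar A)$ and a small $\la$ with
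\begin{equation}
m_A(h)=[g,\la]_A\quad\text{and}\quad m_{A'}(h)=[g,\la]_{A'}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $[g,w\la]=[gw,\la]$ for $w\in W_H$, we may assume that $\la_1,\la_2$ are dominant. By the Cartan decomposition, equality over $A$ means that $\la_1=\la_2$ and that $g_1^{-1}g_2$ lies in the image of \eqref{stabilizer} in $H(\bar A)$. This image depends only on $(\bar A,\bar t)$.

(2) By descending induction on $i$, we find $g\in H(\bar A)$ and $\la$ such that
\begin{equation}
\tilde h_i\mu_i(\xi_i)\cdots\tilde h_n\mu_n(\xi_n)H(A)=[g,\la]_A,
\end{equation}
and likewise for $A'$. Here $\la$ will be a sum of Weyl conjugates of the $\mu_j$ with $j\in J$ and $j\geq i$, hence small. For $i=n+1$, take $(g,\la)=(1,0)$. Suppose that $(g,\la)$ works for $i+1$. If $i\notin J$, then $(h_i\mu_i(\bar\xi_i)g,\la)$ works for $i$.

Let $i\in J$. Choose the positive roots so that $\mu_i$ is dominant. By the Bruhat decomposition over the residue field, $g=g_+g_0wq$ with $g_+$ in the positive unipotent subgroup, $g_0\in H(\bar A;\bar t)$, $w\in W_H$ and $q\in P_\la(\bar A)$. Decomposing $g_0$ in the big cell and absorbing its torus part into $q$, we obtain
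\begin{equation}\label{bruhat}
g=\prod_{\al>0}x_\al(c_\al)\prod_{\al<0}x_\al(\bar tc_\al)\cdot wq,\qquad c_\al\in\bar A.
\end{equation}
Lift the $c_\al$ to $A$ and $q$ to $P_\la(A)$, and use \eqref{bruhat} to define the lift $\tilde g$. As $P_\la(A)$ fixes $\la(t)H(A)$, we get
\begin{equation}
\mu_i(t)\cdot[g,\la]_A=\prod_{\al>0}x_\al\big(t^{\langle\al,\mu_i\rangle}\tilde c_\al\big)\prod_{\al<0}x_\al\big(t^{1+\langle\al,\mu_i\rangle}\tilde c_\al\big)\cdot(\mu_i+w\la)(t)H(A).
\end{equation}
All exponents are nonnegative because $\mu_i$ is dominant and minuscule. So the product of root elements lies in $H(A)$, and its image $g^*\in H(\bar A)$ depends only on $\bar t$ and the $c_\al$. The same computation over $A'$ gives the same $g^*$. Hence $(h_ig^*,\mu_i+w\la)$ works for $i$.
\end{proof}

\subsection{The comparison isomorphism}
Let $K/F$ and $Q$ be as in Section~\ref{sec:xi}, and put $\calH=\Res_{O_K/O}H$. This is a parahoric group scheme with $\calH(R)=H(R[u]/Q)$. A minuscule class $\mu$ for $\calH_F$ is given by minuscule cocharacters $\mu_1,\dots,\mu_n$ of $T_H$, indexed by the roots of $Q$.

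For an $O$-algebra $R$, let $A_R$ be the $Q$-adic completion of $R[u]$. The \'etale quotient
\begin{equation}
\Gr_{H,Q}\colon R\mapsto H(A_R[1/Q])/H(A_R)
\end{equation}
is the usual Beilinson--Drinfeld Grassmannian of the affine line at the divisor $Q=0$. It is ind-projective over $O$, and its generic fiber is the affine Grassmannian of $\calH_F$, see \cite{Lev16} or \cite[Section~3]{HR20}. Let $\calN\subset\Gr_{H,Q}\otimes O_E$ be the schematic closure of the minuscule Schubert variety $\calF_{\calH_F,\mu}$.

The group $R\mapsto H(A_R)$ and the kernel of its projection to $\calH$ are both flat over $O$. The former preserves $\calN_E$ and the latter acts trivially on it. So $\calH_{O_E}$ acts on $\calN$.

\begin{theorem}\label{comparison}
The scheme $\calN$ is a schematic model of $\calM_{\calH,\mu}$. The closed immersion $\iota\colon\calN^\dia\to\Gr_{\calH,O_E}$ is $L^+\calH$-equivariant, where $L^+\calH$ acts on the source through $\calH^\dia$.
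\end{theorem}

\begin{proof}
For $(R,R^+)$ over $O_C$, consider the ring $R[u]/Q$ with the elements $u-\varpi_i$. It has two thickenings. One is $A_R$ with the elements $u-\varpi_i$. By Lemma~\ref{factor}, another is $A_R'=B^+(R)\otimes_OO_K$ with the elements \eqref{xi}. Let $\calZ$ be the v-sheaf over $\Spd O_C$ given by $\calZ(R,R^+)=H(R[u]/Q)^n$. By Lemma~\ref{welldefined}, the rules
\begin{equation}
a(h)=m_{A_R}(h)\in\Gr_{H,Q}(R),\qquad b(h)=m_{A'_R}(h)\in\Gr_\calH(R,R^+)
\end{equation}
are functorial. We view them as maps over $\Spd O_E$.

\emph{Step 1: $a$ is a surjection onto $\calN^\dia$.} Let $\widetilde\calN$ be the $O_C$-scheme of chains $\calE_0\dashrightarrow\dots\dashrightarrow\calE_n$ of $H$-torsors on the affine line, where $\calE_0$ is trivial and the $i$-th arrow is a modification of type $\mu_i$ at $u=\varpi_i$. It is an iterated bundle with fibers $H/P_{\mu_i}$, so it is smooth and proper. The map remembering $\calE_n$ identifies its generic fiber with $\calN_C$. Hence it maps $\widetilde\calN$ onto $\calN_{O_C}$. The partial products in \eqref{conv} define a chain, so $a$ takes values in $\calN^\dia$.

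Conversely, a geometric point of $\calN^\dia$ lifts to $\widetilde\calN(\kappa)=\widetilde\calN(\kappa^+)$, once we extend $O_E\to\kappa^+$ to $O_C$. As $\kappa^+$ is local, $H(\kappa^+)$ surjects onto $(H/P_{\mu_i})(\kappa^+)$. So we can successively choose $h_1,\dots,h_n\in H(\kappa^+)$ which give this chain. Thus the subsheaf $(R,R^+)\mapsto H(R^+)^n$ of $\calZ$ reaches all geometric points of $\calN^\dia$. It is closed in a ball over $\Spd O_C$, hence quasi-compact over $\Spd O_E$. So $a$ is surjective by (V1).

\emph{Step 2: $a$ and $b$ have the same fibers on geometric points.} Fix a geometric point of $\Spd O_E$. Two points of $\calZ$ above it may induce different maps $O_C\to\kappa^+$, and the argument allows for this.

In characteristic $0$, both thickenings are products of $n$ discrete valuation rings with residue field $\kappa$. In the $i$-th factor, the $i$-th distinguished element is a uniformizer. For $j\neq i$, the $j$-th one is a unit with residue $\varpi_i-\varpi_j$. Therefore $a(h)$ and $b(h)$ are the images, under the two standard embeddings, of one and the same point of $\calF_{\calH_F,\mu}(\kappa)=\prod_i(H/P_{\mu_i})(\kappa)$. Its $i$-th component is
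\begin{equation}
h_1(\varpi_i)\,\mu_1(\varpi_i-\varpi_1)\cdots h_{i-1}(\varpi_i)\,\mu_{i-1}(\varpi_i-\varpi_{i-1})\,h_i(\varpi_i)\,P_{\mu_i}.
\end{equation}

In characteristic $p$, both thickenings are products of discrete valuation rings indexed by $\tau\colon k_K\to\kappa$. The factors have uniformizers $u-\tau(\zeta)$ and $\pi_K$ respectively. These have the same image in the corresponding factor of $\kappa[u]/Q$, and they do not depend on the map $O_C\to\kappa^+$. By Lemma~\ref{factor}(1), we can apply Lemma~\ref{key} in each factor. Part (2) writes $a(h)$ and $b(h)$ in the form $[g,\la]$ with the same $(g,\la)$. Part (1) then shows that $a(h)=a(h')$ if and only if $b(h)=b(h')$.

\emph{Step 3: descent.} The equivalence relations defined by $a$ and $b$ are closed in $\calZ\times_{\Spd O_E}\calZ$, since both targets are separated. They agree by Step 2 and (V1). By Step 1, it follows that $b=\iota\circ a$ for an injection $\iota\colon\calN^\dia\to\Gr_{\calH,O_E}$. It is a closed immersion by (V2), and its generic fiber is the standard one by Step 2. Finally, $a$ and $b$ are equivariant for left multiplication on $h_1$, so $\iota$ is equivariant.
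\end{proof}

\begin{corollary}\label{fixedpoints}
Let $k=\bar k$. Let $\la=(\la_i)$ with $\la_i\in W_H\mu_i$, and put $|\la|=\sum_i\la_i$. The point of $\calN(C)$ defined by $\la$ specializes to the class of $|\la|(u)$ in $H(k\rpot{u})/H(k\pot{u})$. The map $\iota$ sends this class to that of $|\la|(\pi_K)$ in $H(K)/H(O_K)$.
\end{corollary}

\begin{proof}
Choose $h_i\in W_H$ with $h_1\cdots h_i\mu_i=\la_i$. Then $m_A(h)=\prod_i\la_i(\xi_i)H(A)$ for every thickening.
\end{proof}

\section{Representability}

In this section, we prove the first part of Theorem~\ref{main}. We keep the notation $\calH=\Res_{O_K/O}H$.

\begin{proposition}\label{closure}
Let $f\colon\calG\to\calH$ satisfy the hypotheses of Proposition~\ref{change}. Then the schematic closure $X$ of $\calF_{G,\mu}$ in $\Gr_{H,Q}\otimes O_E$ is a schematic model of $\calM_{\calG,\mu}$ with a $\calG_{O_E}$-action. The group $L^+\calG$ preserves $\calM_{\calG,\mu}$ and acts on it through $\calG^\dia$, and the isomorphism $X^\dia\cong\calM_{\calG,\mu}$ is equivariant.
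\end{proposition}

\begin{proof}
Let $\calN$ be attached to $f\mu$. By Proposition~\ref{change} and Theorem~\ref{comparison}, $\calM_{\calG,\mu}$ is the v-closure of $\calF_{G,\mu}^\dia$ in $\calN^\dia$. This is $X^\dia$ by Lemma~\ref{density}. By flatness, $X\subset\calN$ is stable under $\calG_{O_E}$.

Let $y\in X(\kappa)=\calM_{\calG,\mu}(\kappa)$ be a geometric point, and let $g\in\calG(B^+(\kappa))$ have reduction $\bar g$. By (V1), it remains to see that the point $gy$ of $\Gr_\calG$ equals the point $\bar gy$ of $X$. This is clear in characteristic $0$. In characteristic $p$, the two points have the same image in $\Fl_\calH$ by Theorem~\ref{comparison}, and the same Kottwitz invariant by Lemma~\ref{kottwitz}. So they agree by \eqref{parahoric} and \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
For a finite Galois extension $K/F$ which splits $G$, the building of $G(\breve F)$ embeds equivariantly in that of $G(\breve K)$, see \cite[2.6]{Tit79} and \cite[4.2.24]{BT84}. This does not require tameness, and it is compatible with extension of the residue field. Take a Chevalley--Steinberg valuation as the origin of the apartment. Then all absolute roots take rational values on the barycenter $x$. Choose $K$ so ramified that these values lie in its value group.

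The point $x$, which is fixed by the Galois group, is now a special vertex for the split group $G_K$. Its parahoric $O_K$-model is therefore $H_{O_K}$, where $H$ is the split form of $G$. By \eqref{parahoric} and the functoriality of $\kt$, the embedding $G\to\Res_{K/F}G_K$ maps $\calG(\breve O)$ into $\calH(\breve O)$. It thus extends to $f\colon\calG\to\calH$ by \cite[1.7.6]{BT84}. Over $C$, each component of $f$ is an isomorphism, so $f\mu$ is minuscule. Condition \eqref{star} holds because $\calH$ fixes $x$.

Proposition~\ref{closure} gives a schematic model $X$. By Lemma~\ref{unique}, its weak normalization is the unique weakly normal schematic model $\calM^\sch_{\calG,\mu}$. As $\calG$ is smooth, $\calG\times\calM^\sch_{\calG,\mu}$ is the weak normalization of $\calG\times X$. So the automorphism $(g,y)\mapsto(g,gy)$ of the latter lifts, and gives the required action. Equivariance determines the action on the generic fiber, and hence everywhere by flatness.
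\end{proof}

\section{Geometry of the special fiber}

In this section, we prove the second part of Theorem~\ref{main}. Following \cite[Section~3.3]{AGLR22}, $\calA^\can_{\calG,\mu}$ is the weakly normal scheme of finite type with perfection $\calA_{\calG,\mu}$ on which $\calG_k$ acts compatibly, with smooth stabilizers on the open orbits. These conditions prescribe its function fields, so they determine it by \cite[Proposition~A.15]{Zhu17}.

The map $O_E\to O_{\breve E}$ is regular. By Lemma~\ref{unique}, the formation of $\calM^\sch_{\calG,\mu}$ therefore commutes with passing from $F$ to $\breve F$. All assertions about the special fiber can be checked over $\bar k$. \emph{We assume from now on that $k$ is algebraically closed.}

\subsection{Recollections in equal characteristic}
Let $O'=k\pot{\pi'}$ with fraction field $F'$, and let $\calG'$ be a parahoric model of a reductive $F'$-group $G'$. For an $O'$-algebra $R$, let $D_R=R\pot{z-\pi'}$, viewed as an $O'$-algebra through $\pi'\mapsto z$. The \'etale quotient $\Gr_{\calG'}$ of $R\mapsto\calG'(D_R[(z-\pi')^{-1}])$ by $R\mapsto\calG'(D_R)$ is ind-projective over $O'$ \cite{Ric16}. Its special fiber is the power series affine flag variety of $\calG'$. For a class $\mu'$ with reflex field $E'$, let $X'\subset\Gr_{\calG'}\otimes O_{E'}$ be the schematic closure of the Schubert variety of $\mu'$.

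\begin{theorem}[Fakhruddin--Haines--Louren\c{c}o--Richarz]\label{equichar}
Suppose that $G'$ has simply connected derived group, and that $p>2$ or the relative root system of $G'$ is reduced. Then $X'_k$ is the reduced union of the closures of the $L^+\calG'$-orbits of the $t_\la$ for $\la$ in the class $\mu'$. It is Cohen--Macaulay and Frobenius split.
\end{theorem}

This is \cite[Theorem~1.1]{FHLR25}, together with the remark following it that no seminormalization is needed when $p\nmid|\pi_1(G'_{\mathrm{der}})|$. The splitting comes from the normality and compatible splitting of Schubert varieties in \cite[Section~4]{FHLR25}. For tame groups, reducedness is due to Zhu \cite{Zhu14}.

\subsection{Standard groups}\label{sec:standard}
In this subsection only, $F$ may also be a Laurent series field over $k$. Fix a pinned simple adjoint group $H_\ad$ over $\Z$ with torus $T_\ad$, and a pinned automorphism $\sigma$ of order $r$. Fix finite separable extensions $F\subset L\subset L_1$ such that $L_1/L$ is cyclic of degree $r$, with a generator also called $\sigma$. We assume:
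\begin{equation}\label{hyp}
p\neq3\text{ if }r=3,\qquad p\neq2\text{ if }r=2\text{ and }H_\ad\text{ has type }A_{2m}.
\end{equation}
Put $H=H_\spc\rtimes T_\ad$ and $T_H=T_\spc\times T_\ad$. Multiplication makes $H$ a central extension of $H_\ad$, and $\sigma$ permutes a basis of $X_*(T_H)$. We call
\begin{equation}
G=(\Res_{L_1/F}H)^\sigma
\end{equation}
a \emph{standard group}. Its derived group is simply connected. The module $\pi_1(G)$ is a permutation module, so $\pi_1(G)_I$ is torsion free.

Normalize the valuation of $L_1$ to have value group $\Z$. The pinning identifies the rational points of the standard apartment with $X_*(T_\ad)^\sigma\otimes\Q$. Let $\calG$ be the parahoric attached to such a point $x$. Choose a finite separable $K/L_1$ such that $\nu=[K:L_1]\,x$ is integral, and define
\begin{equation}
f\colon G\hookrightarrow\Res_{K/F}H,\qquad g\mapsto\nu(\pi_K)\,g\,\nu(\pi_K)^{-1}.
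\end{equation}
This conjugation takes $x_\al(c)$ to $x_\al(\pi_K^{\langle\al,\nu\rangle}c)$.

We recall the big cell of $\calG$ from \cite[4.1, 4.3, 4.4, 4.6]{BT84}. Take the $x_\al$ to form a Chevalley--Steinberg system. For a root $\al$ whose $\sigma$-orbit has $d$ elements, put
\begin{equation}\label{roots}
y_\al(c)=\begin{cases}
x_\al(c/2)\,x_{\sigma\al}(\sigma c)\,x_\al(c/2),\quad c\in L_1, &\text{if $\al+\sigma\al$ is a root},\\
x_\al(c),\quad c\in L_1^{\sigma=-1}, &\text{if $\al=\gamma+\sigma\gamma$ for a root $\gamma$},\\
\prod_{i=0}^{d-1}x_{\sigma^i\al}(\sigma^ic),\quad c\in L_1^{\sigma^d}, &\text{otherwise}.
\end{cases}
\end{equation}
The first two cases occur only for $r=2$ in type $A_{2m}$, where $p\neq2$. Let $\Lambda_\al$ be the $O$-lattice of those $c$ in \eqref{roots} with $\pi_K^{\langle\al,\nu\rangle}c\in O_K$. The big cell is the product of $\calT$ and of the affine spaces attached to the $\Lambda_\al$, one for each $\sigma$-orbit of roots. The group $\calT$ is a product of copies of $\Res_{O_L/O}\Gm$ and $\Res_{O_{L_1}/O}\Gm$. They are embedded by
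\begin{equation}\label{torus}
c\mapsto\textstyle\prod_{i=0}^{d-1}(\sigma^i\chi)(\sigma^ic),
\end{equation}
where $\chi$ represents an orbit, of size $d$, in the permuted basis of $X_*(T_H)$.

\begin{lemma}\label{immersion}
The map $f$ extends to a closed immersion $\calG\hookrightarrow\calH=\Res_{O_K/O}H$.
\end{lemma}

\begin{proof}
The submodules $\pi_K^{\langle\al,\nu\rangle}\Lambda_\al$, $O_L$ and $O_{L_1}$ of $O_K$ are saturated. By \eqref{roots} and \eqref{torus}, $f$ therefore extends to a closed immersion of the big cell of $\calG$ into that of $\calH$. So the schematic closure $\bar\calG$ of $f(G)$ in $\calH$ contains the big cell of $\calG$ as an open neighborhood of the identity section. In particular, $\bar\calG$ is smooth.

The group $\bar\calG(O)$ contains $\calG(O)$, which is generated by the big cell. Conversely, $\bar\calG(O)=f^{-1}(H(O_K))$ fixes $x$. It is bounded and $\pi_1(G)_I$ is torsion free, so $\kt$ vanishes on it. Thus $\bar\calG(O)=\calG(O)$ by \eqref{parahoric}, and $\bar\calG=\calG$ by \cite[1.7.6]{BT84}.
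\end{proof}

\subsection{Passage to equal characteristic}
Let $F$ be $p$-adic again, let $\calG\hookrightarrow\calH$ be as above, and put $n=[K:F]$. Set $K'=k\rpot{\pi_{K'}}$. Sending both uniformizers to $u$ gives identifications
\begin{equation}
O_K/\pi_K^n=\bar A=O_{K'}/\pi_{K'}^n,\qquad\bar A=k[u]/u^n.
\end{equation}
For $c\in K^\times$ and $c'\in K'^\times$, write $c\sim c'$ if $c=\pi_K^j\varepsilon$ and $c'=\pi_{K'}^j\varepsilon'$ with units $\varepsilon,\varepsilon'$ which agree in $\bar A$. This relation is multiplicative.

\begin{lemma}\label{fields}
There is a tower of separable extensions $F'\subset L'\subset L_1'\subset K'$, of the same degrees as $F\subset L\subset L_1\subset K$, such that $L_1'/L'$ is cyclic with a generator $\sigma$. Moreover, there are uniformizers $\theta$ of $L_1$ and $\theta'$ of $L_1'$ with $\sigma^i\theta\sim\sigma^i\theta'$ for all $i$. If $r=2\neq p$, we can arrange that $\sigma\theta=-\theta$ and $\sigma\theta'=-\theta'$.
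\end{lemma}

\begin{proof}
Choose a uniformizer $\theta$, with $\theta^r\in L$ if $p\nmid r$. Choose $\theta'\sim\theta$ which is not a $p$-th power in $K'$; this is possible since terms of high degree can be changed freely. Put $L_1'=k\rpot{\theta'}$. Then $K'/L_1'$ is separable of degree $[K:L_1]$. If $p\nmid r$, put $L'=k\rpot{\theta'^r}$, and let $\sigma$ multiply $\theta'$ by the residue of the root of unity $\sigma\theta/\theta$.

By \eqref{hyp}, the remaining case is $r=p=2$. Here $\eta=\theta\cdot\sigma\theta$ is a uniformizer of $L$, and $\theta+\sigma\theta=b\eta$ with $b\in O_L$. So $\eta=-\theta^2+\theta\eta b$. Choose a nonzero polynomial $\beta$ over $k$ with $b=\beta(\eta)$ in $\bar A$. By successive approximation, the equation
\begin{equation}
y=-\theta'^2+\theta'y\,\beta(y)
\end{equation}
has a unique solution $\eta'$ in $k\pot{\theta'}$, and a unique solution in $\bar A$. Hence $\eta'=\eta$ in $\bar A$. Put $L'=k\rpot{\eta'}$. Then $L_1'/L'$ is quadratic, and $\theta'$ has norm $\eta'$ and trace $\eta'\beta(\eta')\neq0$. So the extension is Galois, and
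\begin{equation}
\sigma\theta'=\frac{-\theta'}{1-\theta'\beta(\eta')}\ \sim\ \frac{-\theta}{1-\theta b}=\sigma\theta.
\end{equation}

In all cases, put $F'=k\rpot{\pi'}$, where $\pi'\in L'$ has valuation $[L:F]$ and is not a $p$-th power.
\end{proof}

Apply Section~\ref{sec:standard} to this tower, with the same $H$, $\sigma$ and $x$. We obtain a closed immersion $\calG'\hookrightarrow\calH'=\Res_{O_{K'}/O'}H$, and $\calH_k=\Res_{\bar A/k}H=\calH'_k$. By \eqref{hyp}, Theorem~\ref{equichar} applies to $\calG'$.

\begin{lemma}\label{samegroup}
We have $\calG_k=\calG'_k$ as closed subgroup schemes of $\Res_{\bar A/k}H$.
\end{lemma}

\begin{proof}
The norms $\eta\sim\eta'$ of $\theta,\theta'$ are uniformizers of $L,L'$. Each of $\Lambda_\al$, $O_L$, $O_{L_1}$ consists of the series $c=\sum_{j\geq j_0}[c_j]e_j$ with $c_j\in k$, where $e_j$ is $\theta^j$, $\eta^j$ or $\theta\eta^j$, according to the case. Its primed analogue consists of the series $c'=\sum_{j\geq j_0}c_je_j'$ with the same $j_0$. Lemma~\ref{fields} gives $\sigma^ie_j\sim\sigma^ie_j'$.

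For $c\in\Lambda_\al$, it follows that $\pi_K^{\langle\al,\nu\rangle}\sigma^ic$ and $\pi_{K'}^{\langle\al,\nu\rangle}\sigma^ic'$ agree in $\bar A$. For $c$ in $O_L$ or $O_{L_1}$, so do $\sigma^ic$ and $\sigma^ic'$. By \eqref{roots} and \eqref{torus}, the two big cells have the same $k$-points. Both groups are smooth and connected, so they are equal.
\end{proof}

Choose a bijection between the embeddings of $K$ over $F$ and those of $K'$ over $F'$ into separable closures, lying over a $\sigma$-equivariant bijection for $L_1$ and $L_1'$. Over the separable closures, and up to conjugation by points of the maximal torus, $G\to\calH_F$ and $G'\to\calH'_{F'}$ then become base changes of one homomorphism
\begin{equation}\label{overZ}
H^{[L:F]}\to H^n
\end{equation}
over $\Z$. This identifies the cocharacters of $G$ and $G'$. Let $\mu'$ correspond to $\mu$. By Lemma~\ref{immersion}, Proposition~\ref{closure} applies to $f$ and gives a schematic model $X\subset\Gr_{H,Q}\otimes O_E$ of $\calM_{\calG,\mu}$.

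\begin{proposition}\label{samefiber}
We have $X_k\cong X_k'$. This scheme is the reduced union of the closures of the $\calG_k$-orbits of the points $t_\la\in\calM_{\calG,\mu}(k)=X(k)$, for $\la$ in the class $\mu$. The stabilizers of these points in $\calG_k$ are smooth.
\end{proposition}

\begin{proof}
Let $Q'$ be the minimal polynomial of $\pi_{K'}$ over $F'$, and write $\pi'=\phi(\pi_{K'})$ with $\phi\in k\pot{u}$. Then $D_{O'}\otimes_{O'}O_{K'}=O'\pot{u}$ with $z=\phi(u)$. By Weierstrass preparation, $z-\pi'$ is a unit multiple of $Q'(u)$. Hence $D_R\otimes_{O'}O_{K'}$ is the $Q'$-adic completion of $R[u]$, and $\Gr_{\calH'}=\Gr_{H,Q'}$. By Lemma~\ref{immersion}, $\Gr_{\calG'}\to\Gr_{\calH'}$ is a monomorphism, so it embeds the projective scheme $X'$ as a closed subscheme. Both $Q$ and $Q'$ reduce to $u^n$. Thus $X_k$ and $X'_k$ are closed subschemes of the same affine Grassmannian of $H$ over $k$.

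By the functoriality of the Kottwitz isomorphism for tori, the point $t_\la$ maps to $|\la|(\pi_K)$ for $\calG$, and to $|\la|(u)$ for $\calG'$. Corollary~\ref{fixedpoints} shows that $|\la|(u)$ lies in $X(k)$ and corresponds to $t_\la\in\Fl_\calG(k)\subset\Fl_\calH(k)$. Since $|\la|$ is small, $H(k\pot{u})$ acts on its orbit through $H(\bar A)$. So Theorem~\ref{equichar} and Lemma~\ref{samegroup} show that $X_k'$ is the reduced union of the closures of the orbits $\calG_k\cdot|\la|(u)$. As $X_k$ is $\calG_k$-stable, we obtain
\begin{equation}\label{inclusion}
X_k'\subset X_k.
\end{equation}

Fix a faithful representation of $H$ over $\Z$. Its determinant line bundles on $\Gr_{H,Q}$ and $\Gr_{H,Q'}$ are relatively ample, and they agree on the common special fiber. On the geometric generic fibers, they are exterior products of $n$ copies of the determinant bundle of the affine Grassmannian of $H$. So their restrictions to $\prod_iH/P_{\mu_i}$ come from one line bundle over $\Z$. By \eqref{overZ}, the geometric generic fibers of $X$ and $X'$ come, up to translation by $H^n$, from one smooth projective $\Z$-scheme mapping to $\prod_iH/P_{\mu_i}$. They therefore have the same Hilbert polynomial. By flatness, so do $X_k$ and $X_k'$. Hence \eqref{inclusion} is an equality.

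Finally, the stabilizer of $t_\la$ in $L^+\calG'$ is the intersection of the positive loop groups of two parahorics attached to points of the standard apartment. Inside the intersection of their big cells, it is the product of $L^+\calT'$ and of the infinite-dimensional affine spaces attached to the intersections of the two lattices $\Lambda_\al$. So it is reduced. It is faithfully flat over the stabilizer in $\calG'_k=\calG_k$, which is thus reduced, hence smooth.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The group $G$ is quasi-split by Steinberg's theorem. Each simple factor of $G_\ad$ is the Weil restriction along some $L/F$ of an absolutely simple group. The latter is split by a Galois extension $L_1/L$ whose group acts faithfully on the Dynkin diagram, and so embeds in $S_3$. If its order is divisible by $3$, then $p\neq3$ by assumption. It then has no nontrivial normal $p$-subgroup, so the extension is tame and cyclic. Thus each factor is the adjoint group of a standard group $G_j$, and \eqref{hyp} holds by assumption.

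The map $X_*(T_H)\to X_*(T_\ad)$ has a $\sigma$-equivariant section. So $\mu_\ad$ lifts to a minuscule class $\mu^\sharp$ for $G^\sharp=\prod_jG_j$, defined over $E$. We choose the pinnings so that $x$ lies in the standard apartment. Let $\calG^\sharp$ be the corresponding parahoric, and let $X=\prod_jX_j$ be the product over $O_E$ of the models in Proposition~\ref{samefiber}. By Proposition~\ref{change},
\begin{equation}\label{three}
X^\dia\cong\calM_{\calG^\sharp,\mu^\sharp}\cong\calM_{\calG_\ad,\mu_\ad}\cong\calM_{\calG,\mu}.
\end{equation}
By Proposition~\ref{samefiber} and Theorem~\ref{equichar}, $X_k$ is reduced, Cohen--Macaulay and Frobenius split, since these properties pass to products. It is weakly normal by \cite[Proposition~1.2.5]{BK05}. The flat scheme $X$ has smooth generic fiber and reduced special fiber, so it is normal by Serre's criterion. Hence $X=\calM^\sch_{\calG,\mu}$ by Lemma~\ref{unique}.

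It remains to identify $X_k$. The points $t_\la$ for the three groups correspond under \eqref{three}, by functoriality and because $\kt(t_\la)=\mu^\natural$. The groups $\calG$ and $\calG^\sharp$ have the same root subgroup schemes, and these act in the same way on $X$, as one checks on the generic fiber. The torus factor of each big cell normalizes the root subgroups and fixes $t_\la$. So the orbit of $t_\la$ is the same for $\calG_k$ and $\calG^\sharp_k$, and so is the image of the differential of the orbit map. A stabilizer is smooth exactly when this image is the whole tangent space of the orbit.

Proposition~\ref{samefiber} now shows that $X_k$ is the union of the closures of the orbits $\calG_k\cdot t_\la$, and that their stabilizers are smooth. By \cite[Proposition~18.3.1]{SW20}, the special fiber of \eqref{three} comes from an equivariant closed immersion of the perfection of $X_k$ into $\Fl_\calG$. Its image is therefore $\calA_{\calG,\mu}$. Thus $X_k=\calA^\can_{\calG,\mu}$.
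\end{proof}

\begin{thebibliography}{LRVW26}

\bibitem[AGLR22]{AGLR22} J.~Ansch\"utz, I.~Gleason, J.~Louren\c{c}o, T.~Richarz, \emph{On the $p$-adic theory of local models}, arXiv:2201.01234.

\bibitem[Ans22]{Ans22} J.~Ansch\"utz, \emph{Extending torsors on the punctured $\mathrm{Spec}(A_{\mathrm{inf}})$}, J. Reine Angew. Math. 783 (2022).

\bibitem[BI26]{BI26} S.~Bartling, K.~Ito, \emph{Close fields, affine Springer fibers and fundamental lemmas}, arXiv:2603.18574.

\bibitem[BK05]{BK05} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[BS17]{BS17} B.~Bhatt, P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem[BT84]{BT84} F.~Bruhat, J.~Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES 60 (1984).

\bibitem[CL25]{CL25} R.~Cass, J.~Louren\c{c}o, \emph{Mod $p$ sheaves on Witt flags}, preprint, 2025.

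\bibitem[Del84]{Del84} P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem[FHLR25]{FHLR25} N.~Fakhruddin, T.~Haines, J.~Louren\c{c}o, T.~Richarz, \emph{Singularities of local models}, Math. Ann. (2025), arXiv:2208.12072.

\bibitem[Gan19]{Gan19} R.~Ganapathy, \emph{Congruences of parahoric group schemes}, Algebra Number Theory 13 (2019).

\bibitem[GL24]{GL24} I.~Gleason, J.~Louren\c{c}o, \emph{Tubular neighborhoods of local models}, Duke Math. J. 173 (2024).

\bibitem[HPR20]{HPR20} X.~He, G.~Pappas, M.~Rapoport, \emph{Good and semi-stable reductions of Shimura varieties}, J. \'Ec. polytech. Math. 7 (2020).

\bibitem[HR08]{HR08} T.~Haines, M.~Rapoport, \emph{On parahoric subgroups}, appendix to \cite{PR08}.

\bibitem[HR20]{HR20} T.~Haines, T.~Richarz, \emph{The test function conjecture for local models of Weil-restricted groups}, Compos. Math. 156 (2020).

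\bibitem[HSY26]{HSY26} X.~He, F.~Schremmer, Q.~Yu, \emph{Cohen--Macaulayness of local models via shellability of the admissible set}, arXiv:2603.05875.

\bibitem[Kaz86]{Kaz86} D.~Kazhdan, \emph{Representations of groups over close local fields}, J. Analyse Math. 47 (1986).

\bibitem[KPZ24]{KPZ24} M.~Kisin, G.~Pappas, R.~Zhou, \emph{Integral models of Shimura varieties with parahoric level structure, II}, arXiv:2409.03689.

\bibitem[Lar95]{Lar95} M.~Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. 80 (1995).

\bibitem[Lev16]{Lev16} B.~Levin, \emph{Local models for Weil-restricted groups}, Compos. Math. 152 (2016).

\bibitem[Lou20]{Lou20} J.~Louren\c{c}o, Ph.D. thesis, Universit\"at Bonn, 2020.

\bibitem[LRVW26]{LRVW26} J.~Louren\c{c}o, T.~Richarz, E.~Viehmann, T.~Wedhorn, \emph{Moduli descriptions of v-sheaf local models}, arXiv:2610.17878.

\bibitem[Man80]{Man80} M.~Manaresi, \emph{Some properties of weakly normal varieties}, Nagoya Math. J. 77 (1980).

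\bibitem[PR05]{PR05} G.~Pappas, M.~Rapoport, \emph{Local models in the ramified case II. Splitting models}, Duke Math. J. 127 (2005).

\bibitem[PR08]{PR08} G.~Pappas, M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. 219 (2008).

\bibitem[PZ13]{PZ13} G.~Pappas, X.~Zhu, \emph{Local models of Shimura varieties and a conjecture of Kottwitz}, Invent. Math. 194 (2013).

\bibitem[Ric16]{Ric16} T.~Richarz, \emph{Affine Grassmannians and geometric Satake equivalences}, Int. Math. Res. Not. (2016).

\bibitem[RZ96]{RZ96} M.~Rapoport, Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton, 1996.

\bibitem[Sch17]{Sch17} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SW20]{SW20} P.~Scholze, J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. 207, Princeton, 2020.

\bibitem[Tit79]{Tit79} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, part 1, 1979.

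\bibitem[Zhu14]{Zhu14} X.~Zhu, \emph{On the coherence conjecture of Pappas and Rapoport}, Ann. of Math. 180 (2014).

\bibitem[Zhu17]{Zhu17} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

\end{thebibliography}

\end{document}
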